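\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathcal C}
\renewcommand{\S}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\title{FCFS Parallel Service Systems and the Undecidability of Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the first come first served (FCFS) parallel service system with Poisson arrivals, exponential service times and a bipartite compatibility graph. If the service rates depend only on the server, or only on the customer type, finitely many linear inequalities determine whether it is stable. For rates that depend on both, no criterion has been found since the problem was studied by Foss and Chernova, 1998. We show that no effective criterion exists: there is a fixed compatibility graph for which no algorithm can decide, from positive rational arrival and service rates, whether the system is stable.

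We also show that a FCFS system need not have a service capacity: an unstable system may become stable when all its arrival rates are increased by a common factor. Both results come from embedding a general model of interacting particles in FCFS systems.
\end{abstract}

\section{Introduction}
A parallel service system has customer types $\C=\{c_1,\ldots,c_I\}$, servers $\S=\{s_1,\ldots,s_J\}$, and a bipartite graph $\G$ that says which servers may serve which types. Under FCFS-ALIS a free server takes the compatible customer that has waited longest, and an arrival goes to the compatible server that has been idle longest. The first question about such a system is whether it is stable. What is known depends on the form of the service rates:
\begin{compactitem}[-]
\item {\em Server dependent rates:} Adan and Weiss \cite{AW} found a product form stationary distribution, which exists exactly when a Hall type condition holds. Adan, Kleiner, Righter and Weiss \cite{AKRW} showed that the same condition, and the same product form, govern redundancy systems and matching queues.
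\item {\em Customer dependent rates:} Foss and Chernova \cite{FC} gave stability criteria for this case and the previous one, with general distributions. Nov, Weiss and Zhang \cite{NWZ} described the fluid limits.
\item {\em Rates that depend on both:} This is the natural model of skill based service. Foss and Chernova showed by example that stability may depend on the shape of the service distributions. Matching rates and service capacity have been calculated for special graphs \cite{NWZ}, and approximated by a heuristic when there are many servers \cite{ABW}. No general criterion has been found, even for exponential services, where the rates determine the model.
\end{compactitem}

In this paper we settle the third case in the negative. We prove the following:
\begin{compactitem}[-]
\item Stability is undecidable, for one fixed compatibility graph, with Poisson arrivals and exponential services. This is not a matter of recognizing a null recurrent boundary: the unstable systems in the reduction can grow linearly in time.
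\item The mean busy period of a stable system has no computable upper bound.
\item Stability is not monotone in the total arrival rate.
\end{compactitem}

Gamarnik \cite{G} proved that stability is undecidable for constrained random walks and for generalized priority policies. Gamarnik and Katz \cite{GK} did so for multiclass priority networks with deterministic timing and a given initial state, allowing finite buffers and zero service times. Baeumer and Kresin \cite{BK} recently proved undecidability of stationarity for signed Hawkes processes. Like us, they use the mortality problem of Hooper \cite{H}, with an infinite run from a known configuration in the non-halting case.

A FCFS parallel system has no priorities, no signed interactions and no feedback, since every customer is served once and leaves. Moreover, adding work at one server can only increase the drift of the workload at another. Our main new step is to obtain inhibition in spite of this, from the overshoots of the service times. The inhibition has no exactly known strength, so we arrange the computation to depend only on the times at which it ends. Several other ingredients are borrowed. Mortality is reduced to stability of saturated linear systems by Blondel et al. \cite{BBKT}, with stacks stored as real numbers as in Siegelmann and Sontag \cite{SS}. Recursive restarts of a computation come from \cite{H,KO}, and undoing a computation from Bennett \cite{B}. Linear maps are evaluated by firing times in Maass \cite{Ma}. Fluid limits are used as in \cite{RS,D}.

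Section \ref{sec.model} presents the model and the theorems. Section \ref{sec.particles} introduces the particle model and embeds it in FCFS systems. We build a clock from particles in Section \ref{sec.clock}, and use it to iterate a piecewise linear map in Section \ref{sec.layers}. Section \ref{sec.proofs} proves the theorems. Three technical proofs are left to appendices.

\subsection*{Notation}
$\S(c_i)$ is the set of servers compatible with $c_i$, and $\S(C)=\bigcup_{c_i\in C}\S(c_i)$. A rate indexed by a set is a sum over that set. We write $x^+=\max(x,0)$, $x^-=(-x)^+$, and $\|\cdot\|$ for the maximum norm and its operator norm. Positive parts, minima, and addition of scalars act on vectors coordinatewise. The letters $c,C$ also denote positive constants that may change from line to line.

\section{The Service Model}
\label{sec.model}
\subsection{The queue and its workload process}
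Type $c_i$ arrives in a Poisson stream of rate $\lambda_{c_i}$. Its service by $s_j\in\S(c_i)$ is exponential with rate $\mu_{c_i,s_j}\in(0,\infty)$. The types in service, the ordered waiting customers and the ordered idle servers form a countable Markov chain. The system is {\em stable} if this chain is positive recurrent, that is, if busy periods of the whole system have finite mean. For comparison we recall:

\begin{theorem}[Adan and Weiss \cite{AW}]
If $\mu_{c_i,s_j}=\mu_{s_j}$, the system is stable if and only if $\lambda_C<\mu_{\S(C)}$ for all nonempty $C\subseteq\C$.
\end{theorem}

Under FCFS nobody is delayed by a later arrival. So we may draw service times on arrival, and define the workload $W_a(t)$ as the time that server $a$ needs to finish his share of the customers that arrived by time $t$. Order the servers by the times at which they finish, or finished, this work. We say that $b$ is {\em above} $a$ if he is later in this order. In particular $b$ is above $a$ if $W_b>W_a$.

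As noted in \cite{AKRW,NWZ}, FCFS-ALIS is the same as joining the shortest workload. Each arrival goes to the lowest compatible server, whose workload jumps by the service time, and positive workloads decrease at unit rate. Thus $W$, together with the order, is a Markov process. We call $W_a$ the {\em height} of $a$, and height zero the {\em floor}.

\subsection{Main results}
Fix a counter machine $\M$ for which it is undecidable whether $\M$ halts on input $\nu\in\mathbb N$. The input is placed in the first counter, and the other counters start at zero. Such machines exist by Minsky \cite{Mi}.

\begin{theorem}
\label{thm.main}
There are a compatibility graph $\G$, and an algorithm that computes from $\nu$ positive rational rates $\lambda_{c_i},\mu_{c_i,s_j}$ on $\G$, such that:
\begin{compactenum}[(i)]
\item If $\M$ halts on $\nu$, the FCFS-ALIS system is stable.
\item If $\M$ does not halt on $\nu$, the system is transient. Started empty, it satisfies $\liminf_{t\to\infty}\|W(t)\|/t>0$ with positive probability.
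\end{compactenum}
Hence no algorithm decides stability of FCFS-ALIS systems on $\G$.
\end{theorem}

\begin{corollary}
No computable function of the rates bounds the mean busy period of all the stable systems on $\G$.
\end{corollary}
\begin{proof}
For each initial order of the idle servers, the mean busy period is the increasing limit of a computable sequence, obtained by truncating after $k$ transitions. Given a computable bound, a system would be unstable if and only if a term of one of these sequences exceeded it. We could then enumerate the inputs on which $\M$ does not halt, and so decide halting.
\end{proof}

\begin{theorem}
\label{thm.nonmonotone}
There is a transient FCFS-ALIS system that becomes stable when all its arrival rates are multiplied by the same constant greater than one.
\end{theorem}

Our graphs are large and our rates span many orders of magnitude. The theorems do not exclude criteria for special graphs, or criteria that apply to almost all rates.

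\section{A Particle Model and Its Embedding}
\label{sec.particles}
We write $[B>a]$ for the indicator that every member of $B$ is above $a$, and omit braces around single elements.

\begin{definition}
A {\em scheme} is a finite set of particles, with the following data for each particle $a$:
\begin{compactitem}[-]
\item A {\em velocity} $v_a=\sum_B v_{a,B}[B>a]$. The sum is over sets $B$ of other particles, the coefficients are rational, and $v_{a,B}\ge0$ for $B\ne\emptyset$.
\item A family $\I_a$ of nonempty sets of other particles, the {\em inhibiting sets}. We say that $a$ is {\em inhibited} when $[B>a]=1$ for some $B\in\I_a$.
\end{compactitem}
Particle $b$ {\em disturbs} $a$ if $a$ belongs to an inhibiting set of $b$, or if $v_{b,S\setminus b}>0=v_{a,S\setminus a}$ for some set $S$ containing both.
\end{definition}

\begin{proposition}
\label{prop.embed}
From a scheme and a rational $\eta\in(0,1)$ one can compute a rational $\theta>0$ and a FCFS-ALIS system with positive rational rates, whose servers are the particles and some auxiliary servers, with the following properties. Here $\cL$ is the generator of $W$ when time is measured in units of $1/\theta$.
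\begin{compactenum}[(i)]
\item There is a function $Z\ge1$ of $W$ such that each auxiliary server is within distance $Z$ of a particle. It is the maximum of finitely many Lipschitz functions $f$, each satisfying $\cL f\le-1$ when $f$ exceeds a constant.
\item For each particle $a$ there are Lipschitz functions $U_a^\pm$ with $|U_a^\pm-W_a|\le Z/10$ and
\begin{align*}
\cL U_a^+&\le \bar v_a:=v_a+\eta-\eta^{-1}\one\{a\text{ is inhibited}\} &&\text{if }W_a>0,\\
\cL U_a^-&\ge v_a-\eta &&\text{if $a$ is not inhibited.}
\end{align*}
\item If $\I_a=\emptyset$, $W_a>0$, and no particle that disturbs $a$ is above $a$, then $\cL W_a=v_a$ exactly.
\end{compactenum}
The graph depends only on the inhibiting sets and on which $v_{a,B}$, $B\neq\emptyset$, are positive. If all the arrival rates are multiplied by $1+4\eta\theta$, then (i) and (ii) hold with $v_a+4\eta$ in place of $v_a$.
\end{proposition}

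The proof is in Appendix \ref{app.embed}. From now on time is in units of $1/\theta$. We study the system at a large scale $n$, and put $E=n^{0.8}$.

\begin{lemma}[Good paths]
\label{lem.good}
Fix $T$. For every initial state, outside an event of probability at most $C\exp(-n^c)$, the following hold for all $Z(0)\le s\le t\le Tn$.
\begin{compactenum}[(a)]
\item $Z(t)=O(n^{0.6})$ and $\|W(t)-W(s)\|\le C(t-s)+O(n^{0.6})$. The relations (ii) and (iii) hold for the heights in integrated form, with error $O(n^{0.6})$. For example, if $W_a>0$ on $[s,t)$ then $W_a(t)-W_a(s)\le\int_s^t\bar v_a+O(n^{0.6})$.
\item Let $a$ be a particle, $B$ a set of other particles whose heights at time $s$ are at most $E$, and $b_0\in B$. Suppose that throughout $[s,t]$:
\begin{compactitem}[-]
\item $\bar v_b\le-\eta$ for $b=b_0$, and for every $b\in B$ that is above $b_0$;
\item whenever $a$ is above all of $B$, it is not inhibited and $v_a\ge2\eta$.
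\end{compactitem}
Then $a$ is above all of $B$ throughout $[s+CE,t]$. We say that $a$ {\em takes off}.
\end{compactenum}
\end{lemma}

The proof is in Appendix \ref{app.good}. The rest of the argument concerns these {\em good} paths and is deterministic. We use two consequences of (a) without comment. First, if $\bar v_a\le-\eta$ whenever $a$ is above $b$, then $W_a$ is bounded, up to $O(n^{0.6})$, by the larger of its initial value and the running maximum of $W_b$. Second, if a difference of two heights has drift bounded below by a positive constant in both orders of the two particles, it takes time $O(E)$ to cross a band of width $O(E)$. So at such a crossing, errors $O(E)$ in heights cause errors $O(E)$ in times.

\section{The Clock}
\label{sec.clock}
The clock consists of $N\ge8$ particles $P_k$, indexed modulo $N$, with
\[
v_{P_k}=h_k+(1-h_k)[P_{k-1}>P_k]+\alpha\one\{k=1\}\,[\{P_0,R^*\}>P_1].
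\]
The inhibiting sets of $P_k$ are the singletons $\{P_i\}$, $i\ne k-1,k$. Here $\alpha>0$ is small, $h_0,h_1=O(\alpha)$, and all other $h_k$ are zero. The particle $R^*$ will be specified later. We take $\eta$ much smaller than $\alpha$ and $1/N$.

Every particle $a$ outside the clock will be {\em supported} by some $P_k$. This means that $v_{a,\emptyset}=-1$, and that $P_k\in B$ whenever $v_{a,B}>0$. So $v_a=-1$ when $a$ is above its supporter. The value of $v_a$ when $a$ is below its supporter is called its {\em working velocity}. All velocities will be at most 2.

\begin{lemma}[One phase]
\label{lem.phase}
Suppose that at time $t_k$ the height $H$ of $P_{k-1}$ is of order $n$, and the other clock particles have heights $o(n)$. Then $P_k$ takes off within time $o(n)$, climbs, and passes $P_{k-1}$. After that $P_{k-1}$ descends to height $E$ within time $O(\eta H)$. Call the moment it does so $t_{k+1}$. At $t_{k+1}$ the remaining $N-2$ clock particles have heights $O(n^{0.6})$. If the initial $o(n)$ heights are at most $E$, then $P_k$ takes off by time $t_k+O(E)$.
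\end{lemma}
\begin{proof}
The remaining $N-2$ particles are inhibited by $P_{k-1}$, so they drop to height $O(n^{0.6})$ and stay there. Apply Lemma \ref{lem.good}(b), with these as $B$, to $a=P_k$. Since $P_{k-1}$ does not inhibit $P_k$, the difference $W_{P_k}-W_{P_{k-1}}$ then has drift at least $1/2$ in both orders. Once $P_k$ is above, $P_{k-1}$ is inhibited and falls at speed at least $1/\eta-3$.
\end{proof}

The lemma can be applied repeatedly. We call $[t_k,t_{k+1}]$ {\em phase} $k$, and phases $0,\ldots,N-1$ a {\em cycle}. During the climb $P_{k-1}$ moves at speed $h_{k-1}\pm\eta$. The speed of $P_k$ is $1\pm\eta$, with $\alpha$ added while $P_1$ is below $R^*$. So the length of a phase and the new top height are both $H(1+O(\alpha))$. Except in phases 1 and 2 they are $H(1+O(\eta))$.

Let $Y$ be the height of $R^*$ at $t_1$. Suppose that $Y\le H/2$ and $R^*$ keeps rising at speed $1/4+O(\eta)$, or that $Y=O(\eta H)$ and it rises no faster. Then the added speed gains $P_1$ a distance $\alpha'Y+O(\eta H)$, where $\alpha'=\alpha/(3/4+\alpha)$. Up to $O(\eta H)$, the length $D$ of phase 1 solves $D+\alpha'Y=H+h_0D$. Phase 2 divides the top height by $1-h_1$. So the top height after the cycle is
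\begin{equation}
\label{eq.cycle}
H'=\frac{H-h_0\alpha'Y}{(1-h_0)(1-h_1)}+O(\eta H).
\end{equation}

Next we show that the clock starts by itself from any large state.

\begin{lemma}[Starting the clock]
\label{lem.start}
There is a constant $T_0$ with the following property. Let $T>T_0$, and let $w$ be a uniform limit on $[0,T]$ of $W(n\,\cdot)/n$ along good paths with $\|W(0)\|=n\to\infty$. Suppose that $\|w\|\ge1/2$ throughout. Then there is a time $t\le T_0$ at which exactly one clock particle is off the floor, and from which on no server is higher than the highest clock particle.
\end{lemma}
\begin{proof}
The limit is Lipschitz. Since $Z(0)=O(n)$, after a bounded time the auxiliary servers coincide with particles and Lemma \ref{lem.good}(a) applies. At almost every time, particles of equal height have equal derivatives.

Suppose the third highest clock height is positive, and consider the clock particles at that height. In the prelimit the lowest of them has two clock particles above it, so it is inhibited. Their derivatives therefore sum to at most $3N-1/\eta\le-N$. So the third highest height decreases at rate at least 1, and vanishes from a bounded time on.

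From then on, consider a maximal interval on which two clock particles are off the floor. The pair does not change during the interval. If they are not consecutive, the lower one is always inhibited, and the same argument shows that the smaller height decreases at rate at least 1. This is possible only on an initial interval, of bounded length. If they are $P_{k-1},P_k$, then $w_{P_k}-w_{P_{k-1}}$ increases at rate at least $1/2$, and when it is positive $P_{k-1}$ falls at rate at least 1. The length of such an interval is at most a constant times the top height at its start.

So after a bounded time the top clock particle, if off the floor, is almost always strictly on top. It is then not inhibited, and its derivative is at least $-1/4$. Any particle strictly higher has derivative at most $-1+\eta$, so after another bounded time there is none. The top clock height is then at least $1/2$. If a second clock particle is off the floor, wait for the end of the current interval.
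\end{proof}

\section{Computing with Firing Times}
\label{sec.layers}
Let $A_1,\ldots,A_N$ be rational $d\times d$ matrices, with the index again taken modulo $N$. To phase $k$ we attach a {\em layer} of particles that applies $\xi\mapsto(A_k\xi)^+$. A vector is represented by $d+1$ times $\tau_0,\ldots,\tau_d$, through $\xi_j=\tau_j-\tau_0$.

Extend each $A=A_k$ by $A_{i0}=-\sum_{j\ge1}A_{ij}$ and $A_{0j}=0$. Its row sums are then zero, and $\sum_{j=0}^dA_{ij}\tau_j=(A\xi)_i$. Let the integer $C_0$ exceed all the $|A_{ij}|$, and put
\[
\kappa=\frac1{5+6C_0(d+1)}.
\]
We choose $\varepsilon$ small in terms of $\kappa$, then $\alpha$ small in terms of $\varepsilon$, and $\eta$ last.

\subsection{Relays, readers and lines}
Layer $k$ has three kinds of particles.
\begin{compactitem}[-]
\item A {\em relay} is supported by $P_k$ and has working velocity $1/4$. Its inhibiting sets consist of readers, which it shares with no other relay.
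\item A {\em reader} $z$ is supported by $P_{k-1}$. It has a parameter $\vartheta\in(0,1)$, input relays $R_1,\ldots,R_r$ with weights $\omega_1,\ldots,\omega_r>0$, and its own lines $y_1,\ldots,y_r$. Its working velocity is
\[
-\tfrac14+\tfrac{1+\vartheta}4[P_{k-2}>z]+\sum_{i=1}^r(u_{i-1}-u_i)[y_i>z].
\]
\item The {\em line} $y_i$ is supported by $P_{k-1}$ and has working velocity $w_i\big(-1+\tfrac12[z>y_i]+\tfrac32[R_i>y_i]\big)$.
\end{compactitem}
The speeds are defined by $u_0=1/4$, $w_1=\kappa/100$, and
\begin{equation}
\label{eq.speeds}
\frac1{u_i}-\frac1{u_{i-1}}=\Big(\frac1{w_i}+\frac1{u_{i-1}}\Big)\frac{\omega_i}{1+\sum_{l>i}\omega_l},
\qquad
w_{i+1}=\frac\kappa{10}\Big(\frac1{w_i}+\frac1{u_{i-1}}\Big)^{-1}.
\end{equation}
Both sequences are positive and decreasing. We take $\eta$ much smaller than all their terms. Readers and lines have no inhibiting sets. No particle disturbs a line, and only its own relay disturbs a reader. So Proposition \ref{prop.embed}(iii) gives them exact speeds.

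The relays of layer $k$ are as follows, with $A=A_k$.
\begin{compactitem}[-]
\item {\em Mirror relay} $j$, $0\le j\le d$, is inhibited by a single reader. The reader has $\vartheta=\kappa$, and its one input is output relay $j$ of layer $k-1$, with weight 1.
\item {\em Output relay} $i$, $0\le i\le d$, has four readers $z,z^0,z^-,z^+$, and inhibiting sets $\{z^-\}$, $\{z^+,z\}$, $\{z^+,z^0\}$. Reader $z$ has $\vartheta=4\kappa$. Its inputs are, for each $j$, output relay $j$ of layer $k-1$ with weight $C_0-A_{ij}/2$, and mirror relay $j$ of layer $k$ with weight $C_0+A_{ij}/2$. Reader $z^0$ is the same, but with all weights $C_0$. The {\em timers} $z^\pm$ have $\vartheta=1-\kappa\pm\varepsilon$ and no inputs.
\end{compactitem}

\subsection{The operation of a layer}
A relay of layer $k$ {\em fires at time} $\tau$ if its height in phase $k$ is $O(E)$ until $\tau$, and from $\tau+O(E)$ it rises at speed $1/4\pm\eta$ for as long as $P_k$ is above it.

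Phase $k$ is {\em clean} if at time $t_{k-1}$ the clock particles other than $P_{k-2}$ have heights at most $E$, and $P_k$ and the particles of layer $k$ have heights at most $E/4$. This holds whenever the clock has run through phases $k-6,\ldots,k-2$ with all heights at most $2H$. Indeed, in those phases both supporters of layer $k$ are at the floor, so its particles fall at speed at least $1-\eta$.

\begin{lemma}
\label{lem.layer}
Let phase $k$ be clean, with top height $H$ of order $n$.
\begin{compactenum}[(i)]
\item The output relays of layer $k$ fire within $2\varepsilon H$ of $t_{k+1}-\kappa H$, at times that represent a vector $\xi'$ with $\|\xi'\|\le3\varepsilon H$.
\item If the conclusion of (i) holds for phase $k-1$, with vector $\xi$, then
\[
\xi'=\min\{(A_k\xi)^+,\,h\}+O(E)\qquad\text{for some scalar }h\ge\varepsilon H/2.
\]
In phase $k=0$, output relay 0 then fires at $t_1-\kappa H+O(\eta H)$.
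\end{compactenum}
\end{lemma}
\begin{proof}
{\em Lifting the readers.} In phase $k-1$ the relays of layer $k$ stay below height $E/2$, since their supporter does. The particle $P_{k-1}$ takes off by $t_{k-1}+O(E)$ and is faster than every reader. So a timer rises from that time at the exact speed $\vartheta/4$. In case (ii) so does every reader. Its lines stay at height $O(E)$ until their inputs fire, and below $2w_1H$ until $t_{k+1}$, while the reader is above $\kappa H/8$ when the first input fires.

Near $t_k$ the falling $P_{k-2}$ passes the readers, and they start to descend at speed $1/4$. Let $T(\vartheta)$ be the time at which a reader would land at this speed. Readers with equal $\vartheta$ have the same height up to $O(E)$, so $T(\vartheta)$ is {\em common to them up to $O(E)$}. Also
\begin{equation}
\label{eq.free}
T(\vartheta)=t_k+\vartheta(t_k-t_{k-1})+O(\eta H).
\end{equation}

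{\em Firing.} For a given relay, let $\tau$ be the first time after $t_k$ at which each of its inhibiting sets has a member of height at most $E$. Until $\tau$ the relay is inhibited whenever it is lower than $E$. So it stays lower than $E$, and does not disturb readers that are higher. In phases $k$ and $k+1$ the particle $P_{k-2}$ is inhibited, and a reader above it has $\bar v\le-\eta$. Apply Lemma \ref{lem.good}(b) with $b_0=P_{k-2}$, and with $B$ consisting of $b_0$ and the readers of this relay that have height at most $E$ at $\tau$. Since $B$ meets every inhibiting set, the relay fires at $\tau$.

For an output relay, in terms of the landing times of its four readers,
\begin{equation}
\label{eq.fire}
\tau=\max\big\{t(z^-),\ \min\{t(z^+),\ \max\{t(z),t(z^0)\}\}\big\}+O(E).
\end{equation}
In particular $\tau$ lies between $T(1-\kappa-\varepsilon)$ and $T(1-\kappa+\varepsilon)$, up to $O(E)$, whatever the other readers do. With (\ref{eq.free}) this proves (i).

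{\em Landing times.} Consider a reader whose inputs fire at times $\sigma_i$, with $t_k-2\kappa H\le\sigma_i\le T(\vartheta)-\kappa H/2$. Up to $O(E)$, line $i$ has height $w_i(t-\sigma_i)^+$ until the reader passes it, and it keeps rising afterwards. We claim that the lines are passed in the order $1,\ldots,r$. Suppose the first $i-1$ have been passed, so that the reader is on course to land at speed $u_{i-1}$, at a time $T_{i-1}\ge T_0:=T(\vartheta)$. This course meets line $i$ at height
\[
(T_{i-1}-\sigma_i)\Big(\frac1{w_i}+\frac1{u_{i-1}}\Big)^{-1}\ge5w_{i+1}H.
\]
The later lines are below $2w_{i+1}H$, which proves the claim. The speed now changes to $u_i$, so by (\ref{eq.speeds})
\[
T_i=T_{i-1}+\frac{\omega_i}{1+\sum_{l>i}\omega_l}(T_{i-1}-\sigma_i).
\]
It follows that $T_i+\sum_{l>i}\omega_l(T_i-\sigma_l)$ does not depend on $i$. The reader therefore lands at
\begin{equation}
\label{eq.land}
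T(\vartheta)+\sum_i\omega_i\big(T(\vartheta)-\sigma_i\big)+O(E).
\end{equation}
This is valid if the time (\ref{eq.land}) precedes $t_{k+1}-\kappa H/2$, since until then all the particles involved remain below their supporters. It may fail if the reader's own relay has already fired, but then it does not affect (\ref{eq.fire}).

{\em Evaluation.} Let $\tau_j$ be the output times of phase $k-1$. By (\ref{eq.land}), mirror relay $j$ fires at $\hat\tau_j=2T(\kappa)-\tau_j+O(E)$, which is $t_k+3\kappa H+O(\varepsilon H)$. So up to $O(E)$, reader $z$ of output relay $i$ lands at
\[
T(4\kappa)+\sum_j\Big[\big(C_0-\tfrac{A_{ij}}2\big)\big(T(4\kappa)-\tau_j\big)+\big(C_0+\tfrac{A_{ij}}2\big)\big(T(4\kappa)-\hat\tau_j\big)\Big]=T^*+(A\xi)_i,
\]
where $T^*=T(4\kappa)+2C_0(d+1)(T(4\kappa)-T(\kappa))$. Likewise $z^0$ lands at $T^*$. By (\ref{eq.free}) and the choice of $\kappa$,
\[
T^*=t_k+(1-\kappa)(t_k-t_{k-1})+O(\eta H).
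\]
For small $\varepsilon$ we have $\|A\xi\|\le\kappa H/4$, so the use of (\ref{eq.land}) is justified. Now (\ref{eq.fire}) gives (ii), with $h=T(1-\kappa+\varepsilon)-T^*$. Relay 0 fires at $T^*+O(E)$, and phases $-1$ and $0$ have length $H(1+O(\eta))$, which gives the last assertion.
\end{proof}

Note that the errors $O(\eta H)$ are common to all the coordinates, and do not enter $A_k\xi$. This is why a fixed $\eta$ allows computation with unbounded precision.

\section{Undecidability and Non-Monotonicity}
\label{sec.proofs}
The following lemma, proved in Appendix \ref{app.map}, supplies the map to be iterated. One coordinate of $\xi\in\mathbb R^d$, denoted $\ell$, will record whether the computation is still running.

\begin{lemma}
\label{lem.map}
There are constants $d$, $N\ge8$ and $m$ such that from $\nu$ one can compute rational $d\times d$ matrices $A_1,\ldots,A_N$, with $\|A_k\|\le1/8$ for $k<N$, for which $\Phi(\xi)=(A_N(\cdots(A_1\xi)^+\cdots))^+$ satisfies:
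\begin{compactenum}[(i)]
\item If $\M$ halts on $\nu$, there is $j_0$ such that every sequence $\xi_{j+1}=\min\{g\Phi(\xi_j),h_j'\}$, with any $\xi_0$ and any scalars $g,h_j'>0$, has $\ell_j=0$ for all $j\ge j_0$.
\item If $\M$ does not halt on $\nu$, there is a vector $\xi^*$ with $\|\xi^*\|\le m+2$ and the following property. Fix $g>1$ and $K$. Suppose that $\|\xi_0-\sigma\xi^*\|\le K\sigma^{0.8}$, and $\|\xi_{i+1}-g\Phi(\xi_i)\|\le K(\sigma g^i)^{0.8}$ for $i<j$. Then as $\sigma\to\infty$, uniformly in $j$,
\[
\ell_j=(1+o(1))\,\sigma g^j/10,\qquad \|\Phi(\xi_j)\|\le(m+3)\sigma g^j.
\]
\end{compactenum}
\end{lemma}

\subsection{The system}
We use the clock and the layers for $A_1,\ldots,A_{N-1},gA_N$, where $g=1+\delta$. We choose $C_0$ to work for all $g\le2$, and then choose the rationals $\varepsilon,\alpha,\delta,\eta$ in this order, each small in terms of its predecessors. Let $R^*$ be the output relay of layer 0 for the coordinate $\ell$. Put $h_0=\alpha$, and define $h_1$ by
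\[
\frac{1-\alpha\alpha'\kappa/4}{(1-\alpha)(1-h_1)}=1-\delta.
\]
Proposition \ref{prop.embed} turns this scheme into a FCFS-ALIS system. Its graph does not depend on $\nu$, because $d$ and $N$ do not, and all the weights are positive. The smallness conditions are finitely many inequalities, whose constants come from the explicit linear calculations of Sections \ref{sec.clock}--\ref{sec.proofs}. So the rates are computable from $\nu$. The constants that multiply $E$ do not enter these conditions.

Let $H_j$ be the top height at the start of cycle $j$, and $\xi_j$ the output of its phase 0. Suppose the phases are clean. In layers $1,\ldots,N-1$ the minimum with $h$ has no effect, because $3\varepsilon/8<\varepsilon/2$. In (\ref{eq.cycle}) we have $Y=(\kappa H_j-\ell_j)/4+O(\eta H_j)$. Therefore
\begin{align}
\xi_{j+1}&=\min\{g\Phi(\xi_j),h'_j\}+O(E), & h'_j&\ge\varepsilon H_j/3,\label{eq.xi}\\
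H_{j+1}&=(1-\delta)H_j+\gamma\ell_j+O(\eta H_j), & \gamma&=\frac{(1-\delta)\alpha\alpha'}{4-\alpha\alpha'\kappa}\ge\frac{\alpha^2}4.\label{eq.H}
\end{align}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem \ref{thm.main}(i)]
We claim that for some $T$ and all large $n$, every good path with $\|W(0)\|=n$ reaches $\|W\|\le n/2$ by time $Tn$. If not, by Lemma \ref{lem.good}(a) a sequence of counterexamples has a limit as in Lemma \ref{lem.start}. So from a time at most $T_0n$ the clock runs as in Lemma \ref{lem.phase}, and no server exceeds the top of the clock by more than $o(n)$.

After two full cycles all phases are clean and (\ref{eq.xi}), (\ref{eq.H}) hold. Since $\Phi$ is Lipschitz, over any bounded number of cycles $\xi_j$ is within $O(E)$ of a sequence as in Lemma \ref{lem.map}(i). So after $j_0$ more cycles $\ell_j=O(E)$, and from then on $H_{j+1}\le(1-\delta/2)H_j$. Thus $H_j<n/3$ after a bounded number of cycles, and by a time $T_1n$, where $T_1$ does not depend on $T$. For $T>T_1$ this is a contradiction.

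Let $\tau$ be the first time that $\|W\|\le n/2$, or $Tn$ if that is earlier. The work that arrives by $Tn$ is $O(n)$ in $L^2$, and a path is good with probability tending to one. Hence $\mathbb E\|W(\tau)\|\le3n/4$ for all $n$ larger than some $n_0$. Iterating, the expected time to reach $\{\|W\|\le n_0\}$ is at most $4T\|W(0)\|$. From this set the system empties within a fixed time with probability bounded below, and the expected workload after that time is bounded. So the expected time to empty is at most $C(1+\|W(0)\|)$, and the system is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(ii)]
Let $n$ be large, $\sigma=20\delta n/\gamma$, $\tau_0=(1-\kappa)n$ and $\tau_i=\tau_0+\sigma\xi_i^*$. Put $P_{-1}$ at height $n$, the timer $z^-$ of output relay $i$ of layer 0 at height $\tau_i/4$, and all other particles on the floor. From the empty state the system reaches this configuration, up to $O(1)$ and with $Z=O(1)$, with positive probability. Indeed, in the table of Appendix \ref{app.embed}, one customer of each of the types $\{a\}$, $\{p,a\}$, $\{q,p\}$ can bring a particle and its auxiliary servers to any height. Take this moment as $t_0=0$.

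With probability tending to one, the path is good at all the scales $2^in$, $i\ge0$, simultaneously. In cycle $j$ we use the scale nearest to $ng^j$. By (\ref{eq.fire}) the output relays of phase 0 fire at $\tau_i+O(E)$, so $\xi_0=\sigma\xi^*+O(E)$. All later phases are clean, since no supported particle gets much higher than the clock has been.

We show by induction that the minimum in (\ref{eq.xi}) never has an effect, and that $\rho_j=\delta H_j/(\gamma\ell_j)$ lies in $[1/4,1]$. Initially $\rho_0=1/2+o(1)$. Suppose both statements hold up to $\xi_j$. By Lemma \ref{lem.map}(ii), $H_i$ is of order $ng^i$ for $i\le j$. So cycle $j$ ends by time $O(ng^j)$, within the horizon of its scale if $T$ is a large constant, and its error is $O((\sigma g^j)^{0.8})$, uniformly in $j$. Also
\[
\|g\Phi(\xi_j)\|\le100(m+3)\,\delta H_j/\gamma<\varepsilon H_j/3
\]
for small $\delta$, so the minimum again has no effect. Then $\ell_{j+1}=(1+\delta+o(1))\ell_j$, and by (\ref{eq.H})
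\[
\rho_{j+1}=\frac{(1-\delta+O(\eta))\rho_j+\delta}{1+\delta+o(1)}\in[1/4,1],
\]
because $\eta$ is much smaller than $\delta$.

So throughout cycle $j$ we have $\|W\|\ge c\,ng^j$, while the elapsed time is $O(ng^j)$. This gives linear growth. A recurrent system empties at arbitrarily late times, so this system is transient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.nonmonotone}]
Take the clock with $N=8$, $h_0=-\alpha$, and $h_1$ defined by $(1+\alpha)(1-h_1)=1+\alpha\alpha'/8$. Add two particles. The first, $y$, is supported by $P_{-1}$ and has working velocity $-2\eta$. The second, $R^*$, is supported by $P_0$, has working velocity $1/4$, and is inhibited by $y$. Take $\eta$ much smaller than $\alpha^2$ and apply Proposition \ref{prop.embed}.

Start with only $P_{-1}$ off the floor. Then $y$ stays at the floor, and by Lemma \ref{lem.good}(b) $R^*$ takes off at the start of each phase 0. So $Y=H/4+O(\eta H)$, and by (\ref{eq.cycle}) each cycle multiplies $H$ by
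\[
\frac{1+\alpha\alpha'/4}{1+\alpha\alpha'/8}+O(\eta)>1.
\]
Using good paths at all the scales $2^in$, as above, we see that the system is transient.

Now multiply the arrival rates by $1+4\eta\theta$. This adds $4\eta$ to every velocity, which does not affect Section \ref{sec.clock}. But $y$ now rises in phases $-1$ and $0$, at a speed between $\eta$ and $3\eta$. Once the clock has run for a full cycle, $y$ holds $R^*$ at the floor until $P_{-1}$ falls. So $Y=O(\eta H)$, and each cycle multiplies $H$ by $(1+\alpha\alpha'/8)^{-1}+O(\eta)<1$. Stability follows from Lemma \ref{lem.start} as in the proof of Theorem \ref{thm.main}(i).
\end{proof}

\appendix
\section*{Appendix: Remaining Proofs}
\section{Embedding the Particle Model}
\label{app.embed}
In this appendix time is in its original units. For each particle $a$ and each $B\in\I_a$ we add two auxiliary servers $p,q$. Let $V=60/\eta$, and let $M\ge20$ be an integer to be chosen. The customer types are listed below. Every mean service time that is not listed is $\theta^2$.
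\begin{center}
\begin{tabular}{lll}
\toprule
Compatible servers & Arrival rate & Mean service time\\
\midrule
$\{a\}$ & $1+\theta(v_{a,\emptyset}-V|\I_a|)$ & $1$\\
$S$ & $\theta$ & $v_{a,S\setminus a}$ at each $a\in S$ where this is positive\\
$\{p,a\}$ & $1$ & $M$ at $p$\\
$\{p,a\}\cup B$ & $10M$ & $1$ at $p$\\
$\{q,p\}$ & $2$ & $1$ at $q$\\
$\{a,q\}$ & $\theta$ & $V$ at $a$\\
\bottomrule
\end{tabular}
\end{center}
In the second row $S$ runs over the sets of two or more particles for which some $v_{a,S\setminus a}$ is positive.

Server $p$ follows $a$, and $q$ follows $p$. If $B$ is not above $a$, then $p$ follows by rare large jumps. It is usually far ahead, and then so is $q$, and $a$ receives nearly all the customers of the last type. If $B$ is above $a$, then $p$ usually catches up by small jumps before a large one occurs. Now $q$ often lags behind $a$, and takes some of those customers away from him.

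Let $L$ be the generator, so that $\cL=L/\theta$, and let $L_0$ be its value at $\theta=0$. Under $L_0$ the particles are independent critically loaded M/M/1 workloads. Our test functions are built from continuously differentiable functions by maxima and minima, so they have the one-sided derivatives that $L$ requires. For Lipschitz $f$, $L_0f$ is bounded and $Lf-L_0f=O(\theta)$. All the constants in this appendix are computable. For a given pair $(a,B)$ put
\[
u=W_p-W_a,\quad r=W_q-W_a,\quad I=[a>p],\quad J=[p>q],\quad Q=[a>q].
\]

\begin{lemma}
\label{lem.spread}
Each of the functions
\[
f_1=-u,\qquad f_2=-r+\tfrac14(r-u+20)^+,\qquad f_3=\max(u+2,r)
\]
satisfies $L_0f_i\le-1/2$ when $f_i$ exceeds a constant that depends on $M$.
\end{lemma}
\begin{proof}
The three functions are invariant under a common shift of the workloads. If $f_1>0$ or $f_2>5$ then $W_a>0$, and $f_1,f_2$ are non-increasing in $W_p,W_q$. If $f_3>2$ then the maximum is attained only by busy servers, and $f_3$ decreases in $W_a$. In each case the draining of work contributes at most zero, and we need only consider jumps.

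If $f_1>0$ then $I=1$ and $L_0f_1\le1-M$.

For $f_2$, the jumps of $a$ contribute 1. If $J=1$, the jumps of $q$ contribute at most $-3/2$. If $J=0$ and $I=1$, the large jumps of $p$ contribute at most $-M(1-e^{-20/M})/4\le-3$. If $I=J=0$ then $f_2\le5$.

For $f_3$, the jumps of $a$ contribute $-1$, and those of $q$ at most $2e^{-2}$. Server $p$ jumps only when $u\le0$, so his contribution tends to zero as $f_3\to\infty$.
\end{proof}

Let $Z$ be the maximum of 1 and all these functions, over all the pairs $(a,B)$. Then $|u|,|r|\le Z$.

\begin{lemma}
\label{lem.sensor}
Given $\zeta>0$ one can compute $M$, and Lipschitz functions $\chi^\pm$ with $|\chi^\pm|\le CZ$, such that in every state
\[
L_0\chi^+\le Q-\tfrac1{60}[B>a]+\zeta,\qquad L_0\chi^-\ge Q-[B>a]-\zeta.
\]
\end{lemma}
\begin{proof}
In the first two steps we assume that $a,p,q$ are off the floor.

{\em Step 1: all of $B$ is above $a$.} Direct calculation gives $L_0u=11MI-1$, $L_0r=2J-1$, and
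\begin{align*}
L_0r^-&=e^{-r^+}-2J(1-e^{-r^-})\ \ge\ e^{-r^+}-2Q,\\
L_0(u-2)^+&\le e^{-(u-2)^+}-1+M(1+10e^{-2})I.
\end{align*}
Since $1+10e^{-2}<11/4$, we get $L_0[(u-2)^+-u/4]\le e^{-(u-2)^+}-3/4$. If $J=1$ then $r\le u$, so
\[
e^{-r^+}\ge e^{-2}Je^{-(u-2)^+}\ge e^{-2}\big(J+e^{-(u-2)^+}-1\big)\ge e^{-2}\Big(\tfrac14+L_0\big[\tfrac r2+(u-2)^+-\tfrac u4\big]\Big).
\]
Because $e^{-2}/8>1/60$, it follows that
\begin{equation}
\label{eq.on}
L_0\varphi\le Q-\tfrac1{60},\qquad \varphi=\tfrac12\Big(e^{-2}\big[\tfrac r2+(u-2)^+-\tfrac u4\big]-r^-\Big).
\end{equation}

{\em Step 2: some member of $B$ is below $p$.} Now $L_0u=MI-1$. Let $k(x)=e^{-x^+/8}$ and $F(x)=\int_0^xk$. For $y\ge0$ we have $k(x+y)\ge k(x)e^{-y/8}$ and $k(x-y)\le k(x)e^{y/8}$. Hence
\[
L_0F(r)\ge\tfrac{16}9Jk(r)-\tfrac87k(r)\ge\tfrac12k(r)-2k(u),
\]
where we used that $r\ge u$ when $J=0$. The function $F(\max(u,-1))$ takes values in $[-1,8]$, so
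\[
L_0F(\max(u,-1))\le9I-(1-I)(1-e^{-1})k(u)\le\tfrac{19}2I-\tfrac12k(u).
\]
Since $Q\le k(r)$, we obtain
\begin{equation}
\label{eq.off}
L_0\psi\ge Q-\tfrac{76}M,\qquad \psi=2F(r)-8F(\max(u,-1))+\tfrac{76}Mu.
\end{equation}
We fix $M$ with $76/M\le\zeta/4$.

{\em Step 3: exceptional states.} Call a state {\em bad} if $Z>\Lambda$, or if some particle is within distance $K$ of the floor or of another particle. We claim that for each $\zeta'>0$ there is $\Lambda$ such that, for every $K$, there is a Lipschitz $\chi_0$ with $|\chi_0|\le CZ$ and
\begin{equation}
\label{eq.bad}
\one\{\text{bad}\}\le L_0\chi_0+\zeta'.
\end{equation}
It is enough to treat each of the finitely many conditions separately. We use that $L_0\Gamma(f)=\Gamma'(f)L_0f+O(\sup|\Gamma''|)$ for Lipschitz $f$.

First let $\Gamma'$ increase linearly from 0 to 1 on $[\Lambda/2,\Lambda]$ and be constant on either side, with $\Gamma(0)=0$. By Lemma \ref{lem.spread}, $-2L_0\Gamma(f_i)\ge\one\{f_i>\Lambda\}-O(1/\Lambda)$.

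Next let $\Gamma(x)=\rho(1-e^{-x/\rho})$, which is bounded on $x\ge0$. Direct calculation gives
\begin{align*}
L_0(W_a-K)^+&\ge e^{-K}\one\{W_a\le K\},\\
L_0|W_a-W_b|&\ge2e^{-|W_a-W_b|}-\one\{W_a=0\}-\one\{W_b=0\}.
\end{align*}
So for $\rho\ge K$,
\begin{align*}
L_0\Gamma((W_a-K)^+)&\ge e^{-K}\one\{W_a\le K\}-O(1/\rho),\\
L_0\Gamma(|W_a-W_b|)&\ge e^{-K-1}\one\{|W_a-W_b|\le K\}-\one\{W_a=0\}-\one\{W_b=0\}-O(1/\rho).
\end{align*}
A positive combination of these, with coefficients depending on $K$ but not on $\rho$, and then a large $\rho$, proves (\ref{eq.bad}).

{\em Step 4: localization.} Let $D=\min_{b\in B}W_b-W_a$. Let $\tilde\varphi$ be $\varphi$ truncated to $[-D^+,D^+]$, and $\tilde\psi$ be $\psi$ truncated to $[-D^-,D^-]$. These functions are Lipschitz and $O(Z)$. Also $|L_0\tilde\varphi|,|L_0\tilde\psi|\le C_1$, where $C_1$ does not depend on $\Lambda$ or $K$. Choose $\Lambda$ for $\zeta'=\zeta/(2C_1+2)$, and take $K$ much larger than $\Lambda$.

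Consider a state that is not bad. If $D>K$ then Step 1 applies, and $(\tilde\varphi,\tilde\psi)=(\varphi,0)$ within distance $cK$ of the state. If $D<-K$ then Step 2 applies, and $(\tilde\varphi,\tilde\psi)=(0,\psi)$ within that distance. For large $K$, longer jumps contribute at most $\zeta/4$ to $L_0$. By (\ref{eq.on}) and (\ref{eq.off}), $\tilde\varphi$ and $\tilde\psi$ satisfy the required inequalities in these states, with $\zeta/2$ in place of $\zeta$. By (\ref{eq.bad}), $\chi^+=\tilde\varphi-(C_1+1)\chi_0$ and $\chi^-=\tilde\psi+(C_1+1)\chi_0$ satisfy them everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.embed}]
From the table,
\[
LW_a=\one\{W_a=0\}+\theta\Big(v_a-V\sum_{B\in\I_a}Q_{a,B}\Big)+O(\theta^2).
\]
The last term comes from the services of mean $\theta^2$. If $\I_a=\emptyset$, server $a$ can receive one of them only when a particle that disturbs $a$ is above $a$. This gives (iii). Lemma \ref{lem.spread} gives (i) for small $\theta$.

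For (ii), choose $\zeta$ with $V|\I_a|\zeta\le\eta/2$ for all $a$, and put $U_a^\pm=W_a+\theta V\sum_B\chi^\pm_{a,B}$. Then
\[
\cL U_a^\pm=\theta^{-1}\one\{W_a=0\}+v_a+V\sum_B\big(L_0\chi_{a,B}^\pm-Q_{a,B}\big)+O(\theta).
\]
Since $V/60=1/\eta$, Lemma \ref{lem.sensor} gives (ii) for small $\theta$. Finally, multiplying the arrival rates by $1+4\eta\theta$ leaves $L_0$ unchanged and adds $4\eta\theta+O(\theta^2)$ to $LW_a$.
\end{proof}

\section{Good Paths}
\label{app.good}
\begin{proof}[Proof of Lemma \ref{lem.good}]
For Lipschitz $f$ let $M_f(t)=f(W(t))-f(W(0))-\int_0^t\cL f$. The jump rates are bounded and the jumps have exponential tails, so $\exp(\beta M_f(t)-C\beta^2t)$ is a supermartingale for small $|\beta|$. Hence, for $0<\rho\le1$,
\begin{equation}
\label{eq.mart}
P\big(|M_f(t)|\ge x+\rho t\text{ for some }t\big)\le2e^{-c\rho x}.
\end{equation}
Apply this with $x=n^{0.6}$ and $\rho=n^{-0.4}$ to the workloads, to the $U_a^\pm$, and to the functions $f$ that make up $Z$. For the last of these we get $f(W(t))\le(Z(0)-t)^++O(n^{0.6})$, by looking back to the last time that $f$ was below its threshold. Part (a) follows.

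For (b) fix $a,B,b_0$, of which there are finitely many choices. Let $\U$ be the set of states that satisfy the two conditions. Let $G$ be the maximum of the following functions: those that make up $Z$, the function $2U_{b_0}^+$, and $U_b^+$ for the other $b\in B$. In $\U$ each of them has drift at most $-\eta$, unless its value is at most $0.7G+C$. Indeed, if $W_{b_0}=0$ then $2U^+_{b_0}\le Z/5$, and if $W_b\le W_{b_0}$ then $U_b^+\le U_{b_0}^++Z/5\le0.7G$.

Let $\Psi=\sum_fe^{\beta f}$, summed over these functions. Since $\cL e^{\beta f}\le\beta e^{\beta f}(\cL f+C\beta)$, for a small $\beta>0$ we have
\begin{equation}
\label{eq.geom}
\cL\Psi\le-c\Psi+C\quad\text{in }\U.
\end{equation}

Divide time into {\em trials} of length $2n^{0.7}$. A trial {\em fails} if $G\le n^{0.65}$ at its start, the state stays in $\U$ throughout, and $W_a<\eta n^{0.7}/2$ at its end. We show that, given the past, a trial fails with probability at most $1-c$.

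Suppose that $G\le n^{0.65}$ at the start. By (\ref{eq.geom}) there is a constant $K$ such that, with probability at least $1/2$, at the midpoint either $G\le K$ or the state has already left $\U$. Suppose that $G\le K$, and let $K'$ be a large constant. With probability bounded below, the only arrival in the next $\theta$ time units is of type $\{a\}$, and it raises $W_a$ by an amount in $[K',K'+1]$. After that $W_a\ge K'-1$, $Z\le K'+O(1)$, and $W_b=O(1)$ for $b\in B$. Here and below $O(1)$ does not depend on $K'$.

Count time from this moment. By (\ref{eq.mart}), with probability at least $1/2$ all our martingales stay within $\eta t/10+O(1)$ for ever. Then $Z(t)\le K'+\eta t/5+O(1)$. So on every subinterval of $[0,t]$ the integrated drift bounds for the heights hold with error at most
\[
e(t)=K'/5+\eta t/4+O(1).
\]
While the state is in $\U$, this gives $W_{b_0}\le e(t)+O(1)$, and then $W_b\le2e(t)+O(1)$ for all $b\in B$. Up to the first time that $a$ is not above all of $B$, it also gives $W_a\ge K'-1+\eta t-e(t)$. For large $K'$ this lower bound exceeds the upper bounds, so that time does not come. Thus the trial does not fail.

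Therefore, outside an event of probability at most $Tn(1-c)^{n^{0.1}}$, there is no run of $\lceil n^{0.1}\rceil$ failed trials before $Tn$. Now suppose that the hypotheses of (b) hold on $[s,t]$. By (a), $G=O(n^{0.6})$ from time $s+CE$ on. Within a further time $3E$ some trial ends without failing, and then $W_a\ge\eta n^{0.7}/2$. By (a), from that moment $a$ stays above $B$ until $t$.
\end{proof}

\section{The Piecewise Linear Map}
\label{app.map}
We first build a machine whose registers hold real numbers, regarded as stacks of symbols from $\{1,\ldots,m\}$. A number $x$ is {\em legal}, with top symbol $i$, if $|x-i|<1/3$. Let $b=12(m+1)$. Pushing $i$ is the map $x\mapsto i+x/b$, and popping $i$ is its inverse. A push takes a legal number to within $1/12$ of $i$. Two of the symbols are a token $\bullet$ and a marker $\#$. We write $|X|$ for the number of successive tokens that can be popped from register $X$. It may be infinite.

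The registers are a control register, a call stack, two stacks $X_0,X_1$, a history stack, and one stack for each counter of $\M$. A step of the machine looks at all the top symbols, and accordingly applies an affine map to each register. The machine {\em stops} if a register is illegal, or if a top symbol is not one that the current instruction provides for. Each of the following is a single instruction:
\begin{compactitem}[-]
\item {\sf open} pushes $\#$ on each counter, then $\nu$ tokens on the first counter, and pushes the initial state of $\M$ on the history. {\sf close} applies the inverse affine map, with no test.
\item {\sf step} reads the state of $\M$ from the top of the history and performs one move of $\M$. It pushes on the history a symbol recording the new state and the change to the counters. If $\M$ halts, the machine stops. {\sf undo} pops such a symbol and reverses the change.
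\end{compactitem}
The program is as follows. In ${\sf Walk}(i)$ we write $X=X_i$ and $Y=X_{1-i}$.
\begin{tabbing}
\qquad\=${\sf Walk}(i)$:\quad\=\kill
\>{\sf Main}:\>push $\#$ on $X_0$; repeat for ever \{push $\bullet$ on $X_0$; ${\sf Walk}(0)$\}.\\[3pt]
\>${\sf Walk}(i)$:\>push $\#$ on $Y$; {\sf open};\\
\>\>while $|X|>0$ \{${\sf Walk}(1-i)$; move a token from $X$ to $Y$; {\sf step}\};\\
\>\>while $|Y|>0$ \{{\sf undo}; move a token from $Y$ to $X$; ${\sf Walk}(1-i)$; stop if $|X|=0$\};\\
\>\>{\sf close}; pop $\#$ from $Y$; return.
\end{tabbing}
A return from ${\sf Walk}(1-i)$ goes to {\sf Main} or to one of the two call sites in ${\sf Walk}(i)$, according to the top of the call stack. Only the affine maps of {\sf open} and {\sf close} depend on $\nu$.

\begin{lemma}
\label{lem.machine}
If $\M$ halts on $\nu$, the machine stops within a bounded number of steps, uniformly over all contents of the registers. If not, then started at {\sf Main} with any legal contents it runs for ever. In that run no stack goes below its initial level, and by step $j$ none has grown by more than $O(\log^2(j+2))$.
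\end{lemma}
\begin{proof}
The {\em size} of a call is $|X|$ at its start. A call of size $k<\infty$ makes inner calls of sizes $0,\ldots,k-1$ and then $k-1,\ldots,0$. By induction on $k$, unless the machine stops, the call performs the first $k$ moves of $\M$ on input $\nu$, undoes them, and returns with the stacks restored. It does so in a number of steps that is bounded in terms of $k$ and is at least $2^k$. It raises the stacks by $O(k^2+1)$. If $\M$ does not halt, {\sf Main} makes calls of sizes $1,2,\ldots$, and nothing causes a stop. This proves the second part.

Suppose $\M$ halts after $n$ moves. A call of size at least $n$, possibly infinite, stops the machine within the first $n$ rounds of its first loop. So within a bounded time every call either stops the machine, or has size less than $n$ and returns with the stacks restored.

Now start from arbitrary contents. Call the procedure in progress, and those to which it successively returns, {\em old}. The previous paragraph applies to every call that an old procedure makes. In an old {\sf Main} the sizes of these calls increase, so it stops within a bounded time. In an old {\sf Walk} the sizes increase in the first loop and decrease in the second, so it stops or returns within a bounded time.

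It remains to bound the number of these returns. Suppose an old {\sf Walk} returns, with $|X|=k$, to another old {\sf Walk}. The latter resumes with $|Y|=k$, and at either call site it stops unless $|X|\ge1$. The sum $|X|+|Y|$ is preserved by both loops, so if it returns, it does so with $|X|\ge k+1$. If $k>n$ it cannot return, since it must first make a call of size at least $k-1$. So there are at most $n+2$ such returns.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.map}]
Let $\pi$ range over the vectors of top symbols at which the machine does not stop. Let $F_\pi(x,s)$ be the linear map for which $F_\pi(x,1)$ is the corresponding step. Put $\rho_\pi=s/3-\|x-s\pi\|$, and for $\xi=(x,s,\hat s,\ell)$ define
\[
\Phi(\xi)=\Big(\sum_\pi\big(F_\pi(x,s)-K_0\rho_\pi^-\big)^+,\ \ s^+,\ \ (m+2)s^+,\ \ \min\big\{\ell,\ \max_\pi\rho_\pi,\ \hat s-(m+1)s\big\}^+\Big).
\]
If $\rho_\pi>0$, then $s>0$, the coordinates of $x$ lie in $(0,(m+1)s)$, and $\rho^-_{\pi'}>s/3$ for all $\pi'\ne\pi$. So we can compute $K_0$ such that the first component is $F_\pi(x,s)^+$ whenever $\rho_\pi>0$.

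The map $\Phi$ is nonnegative, and is built from rational linear maps, maxima and minima, by a formula whose shape does not depend on $\nu$. Carry each intermediate quantity $y$ as the pair $(y^+,y^-)$, and use $\max(y,y')=y+(y'-y)^+$. This writes $\Phi$ as a composition of maps $\xi\mapsto(A_k\xi)^+$. We pad with zero coordinates and identity layers. By homogeneity we may move scalar factors from the other matrices into $A_N$, so that $\|A_k\|\le1/8$ for $k<N$.

(i) Suppose $\ell_{j+1}>0$. Then for all $i\le j$ we have $\ell_i>0$, $\max_\pi\rho_\pi(\xi_i)>0$ and $\hat s_i>(m+1)s_i$. For $1\le i\le j$, it follows that $s_i$ and the coordinates of $x_i$ are positive and smaller than $\hat s_i\le h'_{i-1}$. So they were affected neither by the positive part nor by the minimum with $h'_{i-1}$. Thus $x_i/s_i$, $0\le i\le j$, is a run of the machine, and $j$ is bounded by Lemma \ref{lem.machine}.

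(ii) Let $x^*$ be a vector of symbols with the control at {\sf Main}, and let $\xi^*=(x^*,1,m+2,1/10)$. In the run from $x^*$ every register stays within $1/12$ of a symbol. Put $\epsilon_i=(\sigma g^i)^{-0.2}$. Since $\sum_i\epsilon_i\to0$, we have $s_i=(1+o(1))\sigma g^i$ and $\hat s_i=(m+2+o(1))s_i$, uniformly in $i$.

As long as $x_i/s_i$ is within $1/12$ of the run, it has the correct top symbols, and it makes the correct step with an error $O(\epsilon_i)$. The control register is overwritten at each step. In a stack, a push divides an error by $b$ and a pop multiplies it by $b$. By Lemma \ref{lem.machine}, the error made at step $i$ is never multiplied by more than $b^{C\log^2(i+2)}$. So the total error is at most a constant times
\[
\sigma^{-0.2}\sum_{i\ge0}b^{C\log^2(i+2)}g^{-0.2i},
\]
which tends to zero. By induction $x_i/s_i$ stays within $o(1)$ of the run. Hence $\max_\pi\rho_\pi\ge(1/4-o(1))s_i$, and the minimum in the last component of $\Phi$ is attained by $\ell_i$. Both assertions follow.
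\end{proof}

\end{document}
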